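\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Optimal thresholds from coherent information with a proven finite-size error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent information of small quantum error correcting codes has been found to locate optimal thresholds with surprising accuracy. The evidence is numerical and gives no bound on the finite-size error. Here we prove such a bound for surface codes with $m$ qubits per lattice site, in which every qubit of the surface code is encoded in a random stabilizer code. The noise is an arbitrary single-qubit channel and need not be Pauli. We determine the average coherent information at all code distances at once: it is a percolation function of a Gaussian error function, up to an explicit shift that does not depend on the distance. The curves vary over a range of error rates of order $m^{-1/2}$, but their zeros at every distance, including distance one, lie within $O(\log m/m)$ of the optimal threshold. The threshold equals the hashing value for Pauli noise, and $1/2$ for amplitude damping, to the same accuracy. The proof also shows when the method fails: if the surface code is replaced by a family whose erasure threshold is not $1/2$, the zeros miss the threshold by an amount of order $m^{-1/2}$.
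\end{abstract}
\maketitle

A family of quantum error correcting (QEC) codes is useful only below its threshold, the error rate up to which larger codes protect logical information better and better \cite{terhal,dennis}. The \emph{optimal} threshold allows any recovery operation, so it is a property of the code and the noise alone. It is hard to compute. Maximum likelihood decoding is intractable in general \cite{iyer}, and mappings to disordered spin models \cite{dennis,chubb} lead to critical points that must be located by simulation. For noise that is not Pauli, even proving that the threshold is positive takes work \cite{kim,tamiya}.

Colmenarez, Huang, Diehl and M\"uller \cite{source} proposed to read the optimal threshold off the coherent information (CI) of very small codes. For surface and color codes under Pauli noise they found that the CI curves of low distances cross at the known thresholds, with deviations only in the third digit. The method has since been extended to erasures \cite{ckm} and to larger codes \cite{wan,seip}, and the CI has been related exactly to optimal decoding \cite{niwa}. A replica argument suggests why self-dual codes have thresholds close to the hashing bound \cite{takeda,english}. Exact control of finite-size effects is available for pure erasure, which is percolation \cite{stace,ckm}, and at special points of biased noise \cite{xiao}. For generic noise we know of no result that bounds the distance between a small-code estimate and the threshold of a topological code by less than the width of the CI curve itself.

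In this work we prove such a bound. We consider surface codes in which each qubit is replaced by a block of $m$ qubits, and we keep $m$ fixed while the distance $d$ grows. For an arbitrary noise channel we obtain upper and lower bounds on the CI that hold at every $d$. They show that the smallest code already determines the threshold to $O(\log m/m)$, which is parametrically better than the width $m^{-1/2}$ of its CI curve. The result needs large $m$. It does not cover the ordinary surface code, $m=1$, and so it does not prove the three-digit agreement found in Ref.~\cite{source}.

Let us place the result among earlier ones. Second-order coding theorems \cite{tbr,bdl} show that a block of $m$ qubits with a fixed small logical error rate tolerates noise up to the zero of the single-qubit CI, less a correction of order $m^{-1/2}$. Concatenation then gives a one-sided threshold bound with the same correction. Our bounds are two-sided, and for the surface code the $m^{-1/2}$ term is absent. The reason is that a random block acts as an erasure channel both for the receiver and for the environment, with erasure rates that add up to one. Using inner codes to produce erasures for an outer code is a known idea \cite{fukui}, and random block codes have been studied for erasure noise \cite{gullans}. What we add is the comparison from both sides, for any channel and uniformly in the outer code.

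\emph{The coherent information}: Let $k$ logical qubits be maximally entangled with a reference $R$, and let $Q$ be the data qubits after the noise. The CI is \cite{schumacher,lloyd}
\begin{equation}
 I=S(\rho_Q)-S(\rho_{RQ}).
\end{equation}
Logarithms are in base two, so $-k\le I\le k$. If $k-I\to0$, the logical state can be recovered with fidelity tending to one \cite{sw}. If $k+I\to0$, the mutual information between $R$ and $Q$ vanishes. Processing $Q$ cannot increase $I$. The CI of the environment is $-I$, because the total state is pure.

\emph{Error models}: Each physical qubit passes independently through the same channel $\cN$. Its output $B$ and its environment $E$ have dimension at most $D$. Sending half of a Bell pair through $\cN$ gives a pure state $\psi_{ABE}$ with marginals $\rho_B$ and $\rho_E$. Measure these two commuting operators on $\psi$, call the outcomes $\lambda_B$ and $\lambda_E$, and set
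\begin{equation}\label{eq:j}
 j=\log\lambda_E-\log\lambda_B .
\end{equation}
The mean of $j$ is the CI of one unencoded qubit, $I_1=S(\rho_B)-S(\rho_E)$. We write $V$ for the variance of $j$ and $T=\Ex|j-I_1|^3$. Both are bounded in terms of $D$.

When we speak of an error rate $p$, we mean a continuous family $\cN_p$ on a compact interval. We assume that $I_1$ and $V$ are twice continuously differentiable, that $V>0$, and that $I_1$ has a single zero $p_*$, which is interior and has $I_1'(p_*)<0$. We define
\begin{equation}
 \sigma=\sqrt{V(p_*)}\,/\,|I_1'(p_*)| .
\end{equation}
Table~\ref{tab} lists three examples. Constants hidden in $O(\cdot)$ depend on the family $\cN_p$, and on nothing else unless we say so.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Noise & $I_1$ & $p_*$ & $\sigma$\\
\hline
Bit and phase flip & $1-2h(p)$ & $0.1100$ & $0.221$\\
\hline
Depolarizing & $1-h(p)-p\log3$ & $0.1893$ & $0.392$\\
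\hline
Amplitude damping & $h(\frac{1-p}{2})-h(\frac p2)$ & $1/2$ & $1/\sqrt2$\\
\hline
\end{tabular}
\end{center}
\caption{Single-qubit data for three error models; $h$ is the binary entropy. The CI of a single block varies over a range $\sigma/\sqrt m$. The zeros of the CI at all distances and the optimal threshold are $p_*+O(\log m/m)$.}
\label{tab}
\end{table}

\emph{Quantum codes and their erasure thresholds}: Start from any $[[n,k]]$ stabilizer code with $k\ge1$, the outer code. Encode each of its qubits in $m$ qubits by $|x\rangle\mapsto U|x\rangle|0\rangle^{\otimes(m-1)}$, where the Clifford unitaries $U$ are uniformly random and independent from block to block. The result is a stabilizer code, and the decoder knows which one was drawn. We write $\bar I$ for its CI averaged over the choice of the $U$'s. If the outer code is the rotated surface code of odd distance $d$, we obtain a two-dimensional topological code with $m$ qubits per site and checks of weight at most $4m$. The case $d=1$ is a single block.

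Let $f(\eps)$ be the CI of the outer code alone when each qubit is erased with probability $\eps$. We extend it by $f=k$ for $\eps<0$ and $f=-k$ for $\eps>1$. For every outer code, $f$ is strictly decreasing on $[0,1]$ and
\begin{equation}\label{eq:odd}
 f(1-\eps)=-f(\eps).
\end{equation}
The erasure threshold $\eps_c$ of a code family is the supremum of the $\eps$ for which $k-f(\eps)\to0$. For the surface code, $f$ is one minus the sum of two crossing probabilities of bond percolation on the square lattice, and $\eps_c=1/2$ \cite{stace,kesten}.

\emph{Coherent information at all code sizes}: Let $\Phi$ be the standard normal distribution function. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\cN$ be any channel with $V>0$, let $m\ge2$, and put}
\begin{align}
 \eps_m&=\Phi\big(-I_1\sqrt{m/V}\big),\\
 \delta_m&=\frac1{\sqrt m}\left[\frac{(D+2)\log(m+1)}{\sqrt{2\pi V}}+\frac{T}{V^{3/2}}+10\right].
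\end{align}
\emph{Then, for every outer stabilizer code,}
\begin{equation}\label{eq:main}
 f(\eps_m+\delta_m)\le\bar I\le f(\eps_m-\delta_m).
\end{equation}

The error $\delta_m$ does not depend on $n$ or $k$, so we may take the thermodynamic limit at fixed $m$. In terms of the error rate, Eq.~\eqref{eq:main} is a finite-size scaling law,
\begin{equation}\label{eq:scaling}
 \bar I(p)=f\!\left(\Phi\Big(\frac{\sqrt m\,(p-p_*)}{\sigma}\Big)+O\Big(\frac{\log m}{\sqrt m}\Big)\right).
\end{equation}
The noise enters only through $p_*$ and $\sigma$, and the outer code only through $f$.

The proof is in the Supplemental Material (SM). Let $J$ be the sum of $m$ independent copies of $j$, and let $t$ be a suitable multiple of $\log m$. On the part of the state with $J\ge t$, a random code hides about $\log m$ qubits from the environment, and the receiver can decode them. We need only one of these qubits. The others serve as checks that reveal whether decoding has succeeded. Each block thus becomes an erasure channel with rate close to $\Pr(J<t)$ and with undetected errors of probability $O(1/m)$. For any outer code, such errors do no more harm than $O(m^{-1/2})$ additional erasures. This gives the lower bound. Exchanging $B$ and $E$ changes the sign of $J$, so the same argument bounds the CI of the environment from below. By Eq.~\eqref{eq:odd}, that is the upper bound.

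\emph{Zeros, thresholds and crossings}: The theorem has three consequences, which we also prove in the SM. They hold for all sufficiently large $m$.

(i) \emph{The smallest code locates the threshold.} There is a window of half-width
\begin{equation}\label{eq:window}
 w_m=O(\log m/m)
\end{equation}
around $p_*$, the same for all outer codes, such that $\bar I>0$ to its left and $\bar I<0$ to its right. For the surface code, $\bar I\to1$ to the left and $\bar I\to-1$ to the right, exponentially fast in $d$. These limits also hold almost surely for the individual random codes. The optimal threshold and the zeros of $\bar I$ at all distances $d=1,3,5,\dots$ therefore differ by at most $2w_m$.

(ii) \emph{The curves cross there.} Take two outer codes with the same $k$ whose functions $f$ have different slopes at $\eps=1/2$. Their CI curves cross at an error rate $p_*+O(\log m/m)$, with a constant that depends on the pair. This applies to the surface code of any odd distance $d\ge3$ paired with $d=1$, which is the pseudo-threshold crossing used in Ref.~\cite{source}.

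(iii) \emph{The accuracy requires $\eps_c=1/2$.} For an outer family with erasure threshold $\eps_c\in(0,1)$, the optimal threshold is
\begin{equation}\label{eq:shift}
 p_{th}=p_*+\frac{\sigma\,\Phi^{-1}(\eps_c)}{\sqrt m}+O\Big(\frac{\log m}{m}\Big),
\end{equation}
with a constant that depends on $\eps_c$. The zeros of $\bar I$ stay in the window \eqref{eq:window} regardless of $\eps_c$. If $\eps_c\ne1/2$, they miss the threshold by an amount comparable to the width of the single-block curve, and increasing the code size does not remove the error.

Statements about ``the threshold'' mean that recovery succeeds for all error rates to the left of the stated window and fails for all rates to its right. We do not need to assume that there is a single transition inside it.

\emph{Noise beyond Pauli channels}: No twirling of the physical noise is assumed in the theorem, and the upper bound applies to every recovery operation. Amplitude damping is a simple example. Its complementary channel is amplitude damping with $p$ replaced by $1-p$, so the CI of every code vanishes exactly at $p=1/2$. By (i), the optimal threshold of the surface code with $m$ qubits per site is $1/2+O(\log m/m)$. For comparison, simulations of the ordinary surface code with syndrome-based recovery give about $0.39$ \cite{darmawan}.

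The output $B$ need not be a qubit. We may therefore take $\cN$ to be the encoding into a fixed small code followed by noise, as in Ref.~\cite{dss}. Then $I_1$ is the CI curve of that small code, the quantity computed in Ref.~\cite{source}. Whenever this curve satisfies the regularity assumptions above, its zero is the optimal threshold of a family of topological codes, up to $O(\log m/m)$.

\emph{Discussion}: We have given a class of topological codes for which the small-code CI provably locates the optimal threshold, for Pauli and non-Pauli noise alike, and we have bounded the error uniformly in the code distance. Two facts are responsible. Blocks near $p_*$ behave as erasure channels, and the surface code loses its information at the erasure rate $1/2$, where the CI of every code vanishes. Equation~\eqref{eq:shift} shows that the second fact is not dispensable. It suggests checking the erasure threshold before using the zero of the CI as an estimate for a new code family, such as a quantum low-density parity-check family.

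The result has clear limits. We have not optimized the constants in $\delta_m$, and they make the bounds uninformative for small blocks. We treat only the code capacity setting, and we say nothing about the cost of optimal decoding. For the ordinary surface and color codes, a proof that the CI crossings converge to the optimal threshold remains open, as does the extension of Eq.~\eqref{eq:main} to faulty syndrome measurements.

\clearpage
\section{Supplemental Material}

\subsection{Coherent information under erasure and Pauli noise}

In this section we fix notation and derive the properties of $f$. We identify Pauli operators up to phase with vectors in $G^n$, where $G=\mathbb F_2^2$. The stabilizer group of the outer code is a subspace $\mathcal S$, its normalizer is $\mathcal C\supset\mathcal S$, and $|\mathcal C/\mathcal S|=4^k$.

For a random Pauli error $e$, the CI is $k$ minus the entropy of the class $e+\mathcal S$ given the syndrome $e+\mathcal C$ (see, e.g., Proposition III.1 of Ref.~\cite{lyu}). We use an equivalent form. Let $x$ be uniform in $\mathcal C$, let $\ell=x+\mathcal S$ be its logical class, and let $y=x+e$. The vector $y$ reveals the syndrome and nothing else about $e$, and given $y$ the classes $\ell$ and $e+\mathcal S$ determine each other. Hence
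\begin{equation}\label{eq:class}
 I=k-H(\ell\,|\,y).
\end{equation}
If the error distribution depends on classical flags known to the receiver, Eq.~\eqref{eq:class} is averaged over the flags.

An erased qubit is a flagged qubit with a uniformly random Pauli error. If $\Omega$ is the erased set, then $H(\ell|y)=g(\Omega)$, where
\begin{equation}
 g(\Omega)=\log\big(|\mathcal C_\Omega|/|\mathcal S_\Omega|\big)
\end{equation}
and the subscript selects the vectors supported in $\Omega$. Thus $f(\eps)=k-\Ex\,g(\Omega)$ is a polynomial on $[0,1]$. The number $2^{g(\Omega)}$ counts the logical classes with a representative in $\Omega$. So $g$ is nondecreasing and rises from $0$ to $2k$, and $f$ is strictly decreasing. The environment of an erasure channel with rate $\eps$ receives an erasure channel with rate $1-\eps$. This proves Eq.~\eqref{eq:odd}.

For the rotated surface code of odd distance $d$, $g(\Omega)$ is the sum of the indicators that $\Omega$ supports a logical $X$ and a logical $Z$. Each event requires a path of erased edges across a patch of the square lattice, and by rotation symmetry both have the same probability $P_d(\eps)$. Hence $f=1-2P_d$. For $\eps<1/2$, the probability that the cluster of a given site has diameter of order $d$ decays exponentially in $d$ \cite{kesten}. A union bound over the starting points shows that $P_d(\eps)\to0$ exponentially. By Eq.~\eqref{eq:odd}, $f\to-1$ exponentially for $\eps>1/2$.

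\subsection{Decoding a random block}

The first step is a decoupling argument \cite{hhwy}. It is a version of the second-order achievability bounds of Refs.~\cite{tbr,bdl}. We give a proof because we need it for one specific ensemble, which must serve the receiver and the environment at once. Recall that $J$ is the sum of $m$ independent copies of $j$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $1\le\kappa\le m$, $K=2^\kappa$ and $t\in\mathbb R$. Encode $\kappa$ qubits by $|x\rangle\mapsto U|x\rangle|0\rangle^{\otimes(m-\kappa)}$ with a uniformly random Clifford $U$, and apply $\cN^{\otimes m}$. There are decoders $\mathcal D_U$ whose average entanglement fidelity satisfies}
\begin{equation}\label{eq:F}
 F\ge\Pr(J\ge t)-\sqrt{K\,(m+1)^{D-1}\,2^{-t}} .
\end{equation}

\emph{Proof.} Put $M=2^m$. For a vector $v$ on $A^mB^mE^m$, define
\begin{equation}
 v_U=\sqrt{M/K}\;\big(\langle0|^{\otimes(m-\kappa)}U^{T}\big)_{A^m}\,v ,
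\end{equation}
and call the $\kappa$ remaining qubits of $A^m$ the reference $R$. With $\Psi=\psi^{\otimes m}$, the vector $\Psi_U$ is the state obtained by encoding half of a maximally entangled state $\Gamma$ of dimension $K$ and applying the noise. The transpose $U^T$ is again a uniformly random Clifford.

The operator $\rho_B^{\otimes m}$ has at most $(m+1)^{D-1}$ distinct nonzero eigenvalues $\lambda$. Let $\Pi_\lambda$ be the corresponding projectors. Let $Q_\lambda$ project onto the eigenvalues of $\rho_E^{\otimes m}$ that are at least $2^t\lambda$; its rank is at most $2^{-t}/\lambda$. The vectors $\phi_\lambda=\Pi_\lambda Q_\lambda\Psi$ satisfy
\begin{equation}\label{eq:weights}
 \sum_\lambda\|\phi_\lambda\|^2=\Pr(J\ge t).
\end{equation}

Fix $\lambda$ and write $\phi=\phi_\lambda$. Superscripts denote marginals of $|\phi\rangle\langle\phi|$. Since $Q_\lambda$ acts on $E^m$, we have $\phi^B\le\Pi_\lambda\rho_B^{\otimes m}\Pi_\lambda=\lambda\Pi_\lambda$, and so
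\begin{equation}\label{eq:purity}
 \Tr[(\phi^{AE})^2]=\Tr[(\phi^B)^2]\le\lambda\|\phi\|^2 .
\end{equation}
Let $\alpha$ be the marginal of $\phi_U$ on $RE^m$. Its average over $U$ is $\beta=(\id_R/K)\otimes\phi^E$. The Clifford group is a unitary 2-design \cite{dankert}, so
\begin{equation}
\begin{split}
 \Ex\Tr\alpha^2={}&\frac{M(M-K)}{K(M^2-1)}\Tr[(\phi^E)^2]\\
 &+\frac{M(M-1/K)}{M^2-1}\Tr[(\phi^{AE})^2].
\end{split}
\end{equation}
The first term is at most $\Tr\beta^2$, and the second coefficient is at most one. Hence $\Ex\|\alpha-\beta\|_2^2\le\lambda\|\phi\|^2$ by Eq.~\eqref{eq:purity}. Both $\alpha$ and $\beta$ are supported in a space of dimension at most $K2^{-t}/\lambda$. Therefore
\begin{equation}\label{eq:dec}
 \Ex\|\alpha-\beta\|_1\le\sqrt{K2^{-t}}\;\|\phi\| .
\end{equation}

Let $\chi$ on $B'E^m$ purify $\phi^E$, with $B'$ large enough. Then $\Gamma_{RR'}\otimes\chi$ purifies $\beta$. By Uhlmann's theorem there is an isometry $W_\lambda:B^m\to R'B'$, depending on $U$, for which the vector $u=\langle\Gamma|W_\lambda\phi_U$ obeys
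\begin{equation}
 \langle\chi|u\rangle=\|\sqrt\alpha\sqrt\beta\|_1
 \ge\tfrac12\big(\Tr\alpha+\Tr\beta-\|\alpha-\beta\|_1\big).
\end{equation}
The last step uses $\|\sqrt\alpha-\sqrt\beta\|_2^2\le\|\alpha-\beta\|_1$ \cite{ps}. Since $\|\chi\|^2=\Tr\beta$,
\begin{equation}\label{eq:u}
 \|u\|^2\ge2\langle\chi|u\rangle-\|\chi\|^2\ge\Tr\alpha-\|\alpha-\beta\|_1 .
\end{equation}

The decoder measures $\lambda$, applies $W_\lambda$ and outputs $R'$. Its entanglement fidelity is $\sum_\lambda\|\langle\Gamma|W_\lambda\Pi_\lambda\Psi_U\|^2$. Inserting the projector $Q_\lambda$, which commutes with the other operators, can only lower each term, and it turns the term into $\|u\|^2$. We average Eq.~\eqref{eq:u}, use $\Ex\Tr\alpha=\|\phi\|^2$ and Eq.~\eqref{eq:dec}, and sum over $\lambda$. Equation~\eqref{eq:weights} and the Cauchy--Schwarz inequality give Eq.~\eqref{eq:F}. \hfill$\square$

\subsection{Detecting the failures of a block}

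We now trade $\kappa-1$ logical qubits for a flag, as in quantum authentication \cite{auth}.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $K$ and $F$ be as in Lemma 1. A random block encoding one qubit can be decoded so that, averaged over $U$, the following happens. With probability $1-a-3\eta$ the qubit is erased. Otherwise it is accepted, with no error with probability $a$ and with each of $X,Y,Z$ with probability $\eta$. Here $a\ge F$ and $\eta\le2/(3K)$.}

\emph{Proof.} Given $U$, the decoder draws a uniformly random Clifford $U_2$ on the first $\kappa$ qubits and sets $U_1=U(U_2^\dagger\otimes\id)$. Then $U_1$ and $U_2$ are independent and uniform. The encoded state is the encoding by $U_1$ of the $\kappa$-qubit state $U_2|x\rangle|0\rangle^{\otimes(\kappa-1)}$. The decoder applies $\mathcal D_{U_1}$ and then $U_2^\dagger$.

Averaging over $U_1$ gives a $\kappa$-qubit channel with entanglement fidelity $F$, and averaging over $U_2$ twirls it \cite{dankert}. The result applies the identity with probability $F$ and each other Pauli operator with probability $(1-F)/(K^2-1)$. The decoder now measures qubits $2,\dots,\kappa$ in the $Z$ basis. It accepts if all outcomes are zero and erases the first qubit otherwise. For each Pauli error on the first qubit, exactly $K/2$ errors on the other qubits are accepted. Hence $a\ge F$ and
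\begin{equation}
 \eta=\frac{(1-F)K/2}{K^2-1}\le\frac2{3K},
\end{equation}
because $K\ge2$. \hfill$\square$

\subsection{Replacing undetected errors by erasures}

The undetected errors are rare, but an arbitrarily large outer code contains many of them. We need a comparison with erasures that is uniform in the code. Comparisons of this kind for classical linear codes are due to H\k{a}z{\l}a, Samorodnitsky and Sberlo \cite{hss}; see also Refs.~\cite{sharp,lyu}. Those results bound the entropy of the full error, while we need the entropy of its logical class, so we prove the auxiliary statement we use. Its second half follows the standard comparison between the random-cluster model and percolation \cite{fk}.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let the qubits of a stabilizer code carry independent, identically distributed flags $r\in[0,1]$ known to the receiver. Given the flags, let them suffer independent Pauli errors with probabilities $(1,r^2,r^2,r^2)/(1+3r^2)$. Put}
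\begin{equation}
 z=\frac{2r+2r^2}{1+3r^2},\qquad q=\frac{4z}{1+3z}.
\end{equation}
\emph{Then $I\ge f(\Ex\,q)$.}

\emph{Proof.} Fix the flags. Let $P_i$ be the error distribution on qubit $i$, $\varphi_i=\sqrt{P_i}$, and $\varphi=\prod_i\varphi_i$. For $c_i\ne0$ we have $\sum_{e_i}\varphi_i(e_i)\varphi_i(e_i+c_i)=z_i\in[0,1]$. For a subspace $\mathcal V$, define
\begin{equation}
 Z_{\mathcal V}=\sum_{c\in\mathcal V}z^c,\qquad z^c=\prod_{i:\,c_i\ne0}z_i .
\end{equation}
We first show that
\begin{equation}\label{eq:ratio}
 H(\ell|y)\le\log(Z_{\mathcal C}/Z_{\mathcal S}).
\end{equation}

For $c_i\neq0$ and $z_i>0$, consider the distribution $\varphi_i(e_i)\varphi_i(e_i+c_i)/z_i$. It is invariant under adding $c_i$ and has weight $r_i/(1+r_i)\le1/2$ outside $\{0,c_i\}$. The distribution $P_i$ has weight $2r_i^2/(1+3r_i^2)$ there, which is no larger because $(1-r_i)^2\ge0$. So the first distribution can be obtained from $P_i$ by adding independent noise: add $c_i$ with probability $1/2$, and add a fixed element outside $\{0,c_i\}$ with a suitable probability in $[0,1/2]$.

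Draw $c\in\mathcal S$ with probability $z^c/Z_{\mathcal S}$, independently of everything else, and add this extra noise to $y$ on the support of $c$. Call the result $y'$. The total error then has the distribution $\sum_{c\in\mathcal S}\varphi(e)\varphi(e+c)/Z_{\mathcal S}$. Summing over the representatives of a class gives
\begin{equation}
 \Pr(\ell,y')=\frac{1}{|\mathcal C|Z_{\mathcal S}}\Big(\sum_{x\in\ell}\varphi(y'+x)\Big)^2 .
\end{equation}
Extra noise cannot lower the conditional entropy, and the Shannon entropy is at most the R\'enyi entropy of order $1/2$. With Jensen's inequality for the average over $y'$,
\begin{equation}
\begin{split}
 H(\ell|y)&\le\log\sum_{y'}\Big(\sum_\ell\sqrt{\Pr(\ell,y')}\Big)^2\\
 &=\log\frac{\sum_{y'}\big(\sum_{x\in\mathcal C}\varphi(y'+x)\big)^2}{|\mathcal C|Z_{\mathcal S}} .
\end{split}
\end{equation}
The numerator equals $|\mathcal C|Z_{\mathcal C}$, which proves Eq.~\eqref{eq:ratio}.

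Next we compare $L(z)=\log(Z_{\mathcal C}/Z_{\mathcal S})$ with erasures. Fix a qubit $i$ and arbitrary values $z_l\in[0,1]$ for $l\ne i$. Write $Z_{\mathcal V}=Z_{\mathcal V}|_{z_i=0}\,(1+\xi_{\mathcal V}z_i)$. We claim that
\begin{equation}\label{eq:gks}
 0\le\xi_{\mathcal S}\le\xi_{\mathcal C}\le3 .
\end{equation}
Consider the distribution on $\mathcal C$ proportional to $z^c$, with $z_i$ set to one. In it, $\Pr(c_i=0)=1/(1+\xi_{\mathcal C})$ and $\Pr(c_i=0\,|\,c\in\mathcal S)=1/(1+\xi_{\mathcal S})$. The weight of qubit $l$ is proportional to $\exp[\theta_l\sum_{\omega\ne1}\omega(c_l)]$, where $\omega$ runs over the nontrivial characters of $G$ and $z_l=e^{-4\theta_l}$. After choosing a basis of $\mathcal C$, this is an Ising model with nonnegative multi-spin couplings. The Griffiths inequalities \cite{gks} state that products of spins then have nonnegative expectations and nonnegative covariances. The indicators of $c_i=0$ and of $c\in\mathcal S$ are averages of such products. The first inequality gives $\Pr(c_i=0)\ge1/4$, and the second gives $\Pr(c_i=0\,|\,c\in\mathcal S)\ge\Pr(c_i=0)$. This proves Eq.~\eqref{eq:gks}; the case $z_l=0$ follows by continuity.

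For $0\le\xi\le3$ we have $z_i/(1+\xi z_i)\le q_i/(1+\xi)$, and
\begin{equation}
 L=L|_{z_i=0}+\frac1{\ln2}\int_{\xi_{\mathcal S}}^{\xi_{\mathcal C}}\frac{z_i\,d\xi}{1+\xi z_i}.
\end{equation}
Therefore $L\le(1-q_i)L|_{z_i=0}+q_iL|_{z_i=1}$. We apply this to each qubit in turn. When $z$ is the indicator of a set $\Omega$, $L(z)=g(\Omega)$. Hence $L\le\Ex\,g(\Omega)$, where $\Omega$ contains each qubit $i$ independently with probability $q_i$. After averaging over the flags, $\Omega$ is an erasure pattern of rate $\Ex\,q$. Equations~\eqref{eq:class} and \eqref{eq:ratio} complete the proof. \hfill$\square$

\subsection{Proof of the theorem}

Choose $\kappa=\lceil\log m\rceil$, so that $m\le K<2m$, and $t=(D+2)\log(m+1)$. Lemma 1 gives
\begin{equation}
 1-F\le\Pr(J<t)+m^{-1/2}.
\end{equation}

Regard the Clifford unitaries as classical data delivered to the receiver. They are independent of $R$, so the CI of the receiver's total system is $\bar I$. Now apply the decoder of Lemma 2 to every block and discard the unitaries. This cannot increase the CI. Because the blocks are independent, the outer code is left with independent copies of the channel of Lemma 2.

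Suppose that $\eta<a$. Then Lemma 3 applies, with $r=1$ for erased qubits and $r=\sqrt{\eta/a}$ for accepted ones. For the accepted qubits, $(a+3\eta)z=2\sqrt{a\eta}+2\eta$. Using $q\le4z$ for them, we find
\begin{equation}
\begin{split}
 \Ex\,q&\le1-a-3\eta+8\sqrt{\eta}+8\eta\\
 &\le1-F+9K^{-1/2}.
\end{split}
\end{equation}
If $\eta\ge a$, then $F\le2/(3K)$, the last expression exceeds one, and the bound below is trivial. In both cases
\begin{equation}\label{eq:lower}
 \bar I\ge f\big(\Pr(J<t)+10m^{-1/2}\big).
\end{equation}

Equation~\eqref{eq:lower} holds for every channel, so it holds for the complementary channel of $\cN$, whose output is $E$. The ensemble of codes and the value of $t$ are the same. For each code the CI changes sign, and by Eq.~\eqref{eq:j} so does $J$. Hence $-\bar I\ge f(\Pr(J>-t)+10m^{-1/2})$. By Eq.~\eqref{eq:odd},
\begin{equation}\label{eq:upper}
 \bar I\le f\big(\Pr(J\le-t)-10m^{-1/2}\big).
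\end{equation}

The Berry--Esseen theorem \cite{be} states that the distribution function of $(J-mI_1)/\sqrt{mV}$ differs from $\Phi$ by at most $T/(V^{3/2}\sqrt m)$. Also $\Phi'\le1/\sqrt{2\pi}$. So each of $\Pr(J<t)$ and $\Pr(J\le-t)$ differs from $\eps_m$ by at most
\begin{equation}
 \frac{t}{\sqrt{2\pi mV}}+\frac{T}{V^{3/2}\sqrt m}.
\end{equation}
Since $f$ is nonincreasing, Eqs.~\eqref{eq:lower} and \eqref{eq:upper} give Eq.~\eqref{eq:main}. \hfill$\square$

\subsection{Location of zeros, thresholds and crossings}

In this section we derive the consequences stated in the main text. Let $\delta$ be the supremum of $\delta_m$ over the interval of error rates. There $V$ is bounded below and $T$ is bounded above, so $\delta=O(\log m/\sqrt m)$. We write $\eps_m=\Phi(\sqrt m\,s(p))$ with
\begin{equation}\label{eq:s}
 s(p)=-\frac{I_1}{\sqrt V}=\frac{p-p_*}{\sigma}+O\big((p-p_*)^2\big).
\end{equation}
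By our assumptions, $s(p)/(p-p_*)\ge b$ for a constant $b>0$. Replacing $s$ by its linear part changes $\eps_m$ by $O(m^{-1/2})$, uniformly in $p$, because $\Phi'$ decays as a Gaussian. This proves Eq.~\eqref{eq:scaling}.

For (i), take $m$ so large that $\delta<1/3$, and put $w_m=3\delta/(b\sqrt m)$. For $v\ge0$ we have $\Phi(v)-1/2\ge\min(v,1)/3$. Thus $p<p_*-w_m$ implies $\eps_m+\delta<1/2$, and $p>p_*+w_m$ implies $\eps_m-\delta>1/2$. Since $f$ is strictly decreasing with $f(1/2)=0$, the theorem fixes the sign of $\bar I$ outside the window. By continuity $\bar I$ has a zero inside it. For the surface code, $f$ converges exponentially to $\pm1$ at the arguments $\eps_m\pm\delta$, and so does $\bar I$. For an individual code, $1\mp I$ is nonnegative. Markov's inequality and the Borel--Cantelli lemma then give almost sure convergence as $d\to\infty$ at each such $p$.

For (ii), let the two erasure curves have slopes $-\mu$ and $-\tilde\mu$ at $1/2$, with $0<\mu<\tilde\mu$. Fix $A>(\tilde\mu+\mu)/(\tilde\mu-\mu)$. At an error rate where $\eps_m=1/2-A\delta$, the theorem shows that the CI of the second code exceeds that of the first by at least
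\begin{equation}
 \big[\tilde\mu(A-1)-\mu(A+1)\big]\delta+O(\delta^2).
\end{equation}
This is positive for large $m$. Where $\eps_m=1/2+A\delta$, the difference is negative in the same way. Both error rates are $p_*+O(\delta/\sqrt m)$, and the curves cross between them. For $d=1$ the slope is $-2$. For odd $d\ge3$ it is $-2P_d'(1/2)$, and $P_d(1/2)=1/2$. The derivative $P_d'(1/2)$ is the total influence of a balanced monotone Boolean function. It exceeds one unless the function depends on a single variable \cite{odonnell}, which is not the case here.

For (iii), the theorem gives $k-\bar I\to0$ when $\eps_m+\delta<\eps_c$, and excludes this limit when $\eps_m-\delta>\eps_c$. The remaining error rates satisfy $\sqrt m\,s(p)=\Phi^{-1}(\eps_c)+O(\delta)$. Solving with Eq.~\eqref{eq:s} gives Eq.~\eqref{eq:shift}.

\subsection{Parameters of the error models}

For a Pauli channel with error distribution $P$, we have $\lambda_B=1/2$, and $j=1+\log P(e)$ with $e$ drawn from $P$. For independent bit and phase flips of rate $p$ this gives $V=2p(1-p)\log^2\frac{1-p}{p}$ and $I_1'=-2\log\frac{1-p}{p}$, so $\sigma^2=p_*(1-p_*)/2$. For depolarizing noise it gives $V=p(1-p)\log^2\frac{3(1-p)}{p}$ and $I_1'=-\log\frac{3(1-p)}{p}$, so $\sigma^2=p_*(1-p_*)$.

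For amplitude damping,
\begin{equation}
 \psi_{ABE}=\frac{|000\rangle+\sqrt{1-p}\,|110\rangle+\sqrt p\,|101\rangle}{\sqrt2}.
\end{equation}
At $p_*=1/2$, both $\rho_B$ and $\rho_E$ have eigenvalues $3/4$ and $1/4$. The variable $j$ vanishes with probability $1/2$ and takes each of the values $\pm\log3$ with probability $1/4$. Hence $V=(\log3)^2/2$. Since $I_1'(1/2)=-\log3$, we obtain $\sigma=1/\sqrt2$.

\end{document}
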